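# Rank-metric codes of minimal tensor rank up to the Singleton bound

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-dimensional space of $n\times m$ matrices with minimum rank $d$ has tensor rank at least $k+d-1$. Byrne, Neri, Ravagnani and Sheekey asked for which parameters equality is possible. For $d\ge3$, the known examples have dimension linear in $n+m$. Let $n\le m$. We show that if $m>(d-1)(n-d+1)$, then equality is attained in every dimension allowed by the Singleton bound, by explicit codes over every field of size $q\ge k+d-2$. For $d=3$ and large $q$, we reach the Singleton bound for all $n\le m$. For arbitrary $n,m,d$ and large $q$, we reach dimension $(n-d+1)(m-d+1)$, which is also the exact threshold over algebraically closed fields.

## 1. Introduction

An $[n\times m,k,d]$ code over a field $F$ is a $k$-dimensional subspace $\mathcal C\subseteq F^{n\times m}$ in which the least rank of a nonzero matrix is $d$. Its *tensor rank* $\operatorname{trk}\mathcal C$ is the least number of rank-one matrices whose span contains $\mathcal C$. Unless stated otherwise, $F=\mathbb F_q$. Throughout, $k\ge1$ and

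$$2\le d\le n\le m,\qquad a=n-d+1,\qquad b=m-d+1,\qquad R=k+d-1 .$$

The rank-metric Singleton bound [7] says that $k\le am$. Codes with $k=am$ are called *MRD*.

Expanding the codewords in a minimal spanning set of rank-one matrices gives a linear block code of length $\operatorname{trk}\mathcal C$, dimension $k$ and Hamming distance at least $d$ [6]. This yields Kruskal's bound [5],

$$\operatorname{trk}\mathcal C\ge k+d-1. \tag{1}$$

A code attaining (1) is called *minimal tensor rank* (MTR). Every MTR code therefore gives an $[R,k,d]$ MDS code.

Byrne, Neri, Ravagnani and Sheekey [1, Problem 2] posed the converse problem. It asks for an $[R,k,d]$ MDS code $C$ and matrices $V\in F^{n\times R}$, $W\in F^{m\times R}$ such that

$$\phi_{V,W}(C)=\{V\operatorname{diag}(c)W^\top : c\in C\}$$

is an $[n\times m,k,d]$ MTR code.

### Previous results

* In [1], MTR codes are constructed for $q\ge k+d-2$ when $k\le m$ (Theorem 5.7) or $k\le a+b-1$ (Proposition 5.5). The region between these bounds and the Singleton bound is left open there (Remark 5.10).
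* Byrne and Cotardo [2] showed that the duals of suitable one-dimensional Gabidulin codes are MTR for $q\ge m$. This reaches the Singleton bound for $d=2$.
* Bartoli, Zini and Zullo [3] studied the first MRD parameters with $2<d<n$. They proved that the $[4\times4,8,3]$ Gabidulin code is never MTR: its tensor rank is $11$ for $q\ge3$ and $12$ for $q=2$.
* Bonini, Byrne and Cotardo [4] extended the Cauchy-code construction of [1] to a larger class of codes. They also used algebraic geometry codes to come close to (1).

If $V$ and $W$ generate Cauchy codes on the same points, as in [1, Theorem 5.7], then $\phi_{V,W}(C)$ is equivalent to a space of Hankel matrices. Such constructions therefore have $k<n+m$. To my knowledge, for $d\ge3$ no family of MTR codes with $k\ge n+m$ was known, and for $2<d<n$ no family of codes was known to be both MRD and MTR.

### New results

**Theorem A.** *Let $k\le am$ and $q\ge k+d-2$. If $(d-1)\lceil k/m\rceil<m$, then there is an explicit $[n\times m,k,d]$ MTR code over $\mathbb F_q$.*

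*In particular, if $m>(d-1)(n-d+1)$, then MTR codes exist for every $k\le m(n-d+1)$ and every $q\ge k+d-2$. For $k=m(n-d+1)$ they are both MRD and MTR.*

The case $\lceil k/m\rceil=1$ is the range of [1, Theorem 5.7], and the field size is unchanged. This field size cannot be improved in general, as the next result shows.

**Corollary.** *Let $q$ be prime, $d\ge3$, $k\ge2$ and $m>(d-1)(n-d+1)$. An $[n\times m,k,d]$ MTR code over $\mathbb F_q$ exists if and only if*

$$k\le\min\{\,m(n-d+1),\ q-d+2\,\}.$$

For $d=3$ the condition on $m$ can be removed.

**Theorem B.** *For all $3\le n\le m$ there is $q_0(n,m)$ with the following property. For every prime power $q\ge q_0(n,m)$, an $[n\times m,k,3]$ MTR code over $\mathbb F_q$ exists if and only if $k\le m(n-2)$.*

For example, $[4\times4,8,3]$ MRD codes of tensor rank $10$ exist for all large $q$, in contrast with the Gabidulin code of [3].

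The last theorem applies to all $n,m,d$. It replaces the bound $a+b-1$ of [1] by the product $ab$.

**Theorem C.** *Let $k\le ab=(n-d+1)(m-d+1)$.*

1. *Suppose $q\ge\max\{5,R-1\}$ and $q^b\ge3\binom Rd$. Then for every $[R,k,d]$ MDS code $C$ over $\mathbb F_q$ there are $V,W$ such that $\phi_{V,W}(C)$ is an $[n\times m,k,d]$ MTR code.*
2. *If $m\ge2d-1$, then an $[n\times m,k,d]$ MTR code exists for every $q\ge k+d-2$.*
3. *An $[n\times m,k,d]$ MTR code exists over every infinite field. Over an algebraically closed field, the condition $k\le ab$ is also necessary.*

The table compares the largest dimensions reached.

| $n\times m$ | $d$ | $\max\{m,a+b-1\}$, from [1] | This paper | Singleton bound |
|---|---|---|---|---|
| $10\times25$ | 5 | 26 | 150 (Theorem A) | 150 |
| $20\times20$ | 3 | 35 | 360 (Theorem B) | 360 |
| $100\times100$ | 50 | 101 | 2601 (Theorem C) | 5100 |

All three proofs use the following immediate consequence of (1).

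**Lemma 1.** *Suppose a $k$-dimensional space of $n\times m$ matrices has minimum rank at least $d$ and lies in the span of $k+d-1$ matrices of rank at most one. Then it is an $[n\times m,k,d]$ MTR code.*

## 2. Codes defined by a linear recurrence

Let $E=\mathbb F_{q^m}$, and let $\sigma$ be the $q$-th power map. It acts on $E[x]$ coefficientwise. Fixing an $\mathbb F_q$-basis of $E$ identifies $E^n$ with $\mathbb F_q^{n\times m}$. A vector $wv$ with $w\in E^*$ and $0\ne v\in\mathbb F_q^n$ then has rank one.

For $y=(y_0,\dots,y_{n-1})\in E^n$ and $f=\sum_{i<n}f_ix^i$, put $\langle y,f\rangle=\sum_i y_if_i$. Then

$$\operatorname{rk}y=n-\dim_{\mathbb F_q}\{f\in\mathbb F_q[x]:\deg f<n,\ \langle y,f\rangle=0\}. \tag{2}$$

For a monic polynomial $p\in E[x]$ of degree $a$, define

$$D(p)=\{y\in E^n:\langle y,x^jp\rangle=0\text{ for }0\le j\le d-2\}.$$

This is the space of length-$n$ sequences that satisfy the recurrence with characteristic polynomial $p$. It has dimension $a$ over $E$.

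Call $p$ **separated** if its $m$ conjugates $p,p^\sigma,\dots,p^{\sigma^{m-1}}$ are pairwise coprime. Theorems A and B both rest on the next proposition.

**Proposition 2.** *Let $p$ be separated, $k\le am$ and $q\ge k+d-2$. Then $D(p)$ has an $\mathbb F_q$-subspace of dimension $k$ that lies in the $\mathbb F_q$-span of $k+d-1$ rank-one matrices.*

*Proof.* A root of $p$ in $\mathbb F_q$ would also be a root of $p^\sigma$, so there is no such root. For $\alpha\in\mathbb F_q$ put

$$v(\alpha)=(1,\alpha,\dots,\alpha^{n-1}),\qquad w(\alpha)=\frac1{p(\alpha)},\qquad z(\alpha)=(1,\alpha,\dots,\alpha^{d-2}).$$

Also put $v(\infty)=(0,\dots,0,1)\in\mathbb F_q^n$, $w(\infty)=1$ and $z(\infty)=(0,\dots,0,1)\in\mathbb F_q^{d-1}$.

Choose a set $A\subseteq\mathbb F_q\cup\{\infty\}$ of size $R\le q+1$, and let

$$C=\Big\{c\in\mathbb F_q^A:\sum_{\alpha\in A}c_\alpha z(\alpha)=0\Big\}.$$

Any $d-1$ of the vectors $z(\alpha)$ are linearly independent, so $C$ is an $[R,k,d]$ MDS code. Define

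$$\Phi:C\to E^n,\qquad \Phi(c)=\sum_{\alpha\in A}c_\alpha\,w(\alpha)v(\alpha).$$

The image lies in the span of the $R$ rank-one matrices $w(\alpha)v(\alpha)$.

For every $\alpha\in A$, including $\infty$, we have

$$\big(\langle w(\alpha)v(\alpha),x^jp\rangle\big)_{0\le j\le d-2}=z(\alpha).$$

Hence $\Phi(C)\subseteq D(p)$. It remains to show that $\Phi$ is injective.

Suppose $\Phi(c)=0$. Put $A'=A\setminus\{\infty\}$, and let $t$ be an indeterminate. The polynomial $(p(t)-p(x))/(t-x)$ has degree $a-1\le n-2$ in $x$, so it pairs to zero with $v(\infty)$. Pairing it with $\Phi(c)$ gives

$$p(t)\sum_{\alpha\in A'}\frac{c_\alpha}{p(\alpha)(t-\alpha)}=\sum_{\alpha\in A'}\frac{c_\alpha}{t-\alpha}. \tag{3}$$

Write the right side as $g(t)/N(t)$, where $N(t)=\prod_{\alpha\in A'}(t-\alpha)$ and $g\in\mathbb F_q[t]$. Multiplying (3) by $N$ shows that $p$ divides $g$ in $E[t]$. Since $g^\sigma=g$, every conjugate of $p$ divides $g$. These conjugates are pairwise coprime, so either $g=0$ or $\deg g\ge am$.

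On the other hand, expanding in powers of $t^{-1}$ gives

$$\frac{g(t)}{N(t)}=\sum_{j\ge0}\Big(\sum_{\alpha\in A'}c_\alpha\alpha^j\Big)t^{-j-1}.$$

If $\infty\notin A$, then $\deg N=R$ and the inner sums vanish for $j\le d-2$. If $\infty\in A$, then $\deg N=R-1$ and they vanish for $j\le d-3$. In both cases $\deg g\le R-d=k-1<am$.

Thus $g=0$, so $c_\alpha=0$ for all $\alpha\in A'$. If $\infty\in A$, the equation defining $C$ then gives $c_\infty=0$. ∎

By Lemma 1, it now suffices to find a separated $p$ for which $D(p)$ has minimum rank at least $d$.

## 3. Proof of Theorem A

The distance estimate below uses the folded Wronskian, a standard tool for rank condensers and subspace designs [10, 11]. Evaluating it at an element of high degree is also a known idea [12, 13], and [13] uses it to construct MRD codes. The additional point here is that the roots can be chosen to make $p$ separated, so that Proposition 2 applies.

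Appending zero rows does not change the dimension, minimum rank or tensor rank of a code. We may therefore replace $n$ by $\lceil k/m\rceil+d-1$. Then

$$a=\lceil k/m\rceil,\qquad a(n-a)=a(d-1)<m.$$

Let $\theta$ generate $E^*$, and let $\omega$ generate $\mathbb F_q^*$. If $a\ge2$, then $q\ge k>m\ge n$, so $1,\omega,\dots,\omega^{n-1}$ are distinct. If $a=1$, then $\omega$ plays no role. Put

$$p(x)=\prod_{i=0}^{a-1}(x-\omega^i\theta).$$

**The polynomial $p$ is separated.** The roots of $p^{\sigma^j}$ are the elements $\omega^i\theta^{q^j}$. If two of the $m$ conjugates had a common root, then $\theta^{q^s-1}\in\mathbb F_q^*$ for some $0<s<m$. This would force $(q^m-1)/(q-1)$ to divide $q^s-1$, which is a smaller positive integer.

**The code $D(p)$ has minimum rank at least $d$.** The $a$ vectors

$$(1,\omega^i\theta,\dots,(\omega^i\theta)^{n-1}),\qquad 0\le i<a,$$

lie in $D(p)$ and are independent over $E$, so they form a basis. Hence for each nonzero $y\in D(p)$ there is a nonzero $\lambda\in E^a$ such that

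$$\langle y,f\rangle=\sum_{i=0}^{a-1}\lambda_if(\omega^i\theta)\qquad\text{whenever }\deg f<n.$$

Suppose $\operatorname{rk}y\le d-1$. By (2), there are $a$ linearly independent polynomials $f_1,\dots,f_a\in\mathbb F_q[x]$ of degree less than $n$ with $\langle y,f_j\rangle=0$. After row reduction, we may assume that they are monic of distinct degrees $e_1,\dots,e_a$. The polynomial

$$\Delta(x)=\det\big(f_j(\omega^ix)\big)_{0\le i<a,\ 1\le j\le a}\in\mathbb F_q[x]$$

vanishes at $\theta$, because $\lambda\ne0$.

The coefficient of $x^{e_1+\dots+e_a}$ in $\Delta$ is the Vandermonde determinant $\det(\omega^{ie_j})$, which is nonzero. By the Cauchy–Binet formula, each exponent occurring in $\Delta$ is a sum of $a$ distinct elements of $\{0,\dots,n-1\}$. Therefore

$$\Delta=x^{\binom a2}\Delta_0,\qquad 0\ne\Delta_0\in\mathbb F_q[x],\qquad \deg\Delta_0\le a(n-a)<m.$$

Since $\theta$ has degree $m$ over $\mathbb F_q$, it follows that $\Delta(\theta)\ne0$. This is a contradiction.

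Proposition 2 and Lemma 1 now prove Theorem A. ∎

*Proof of the Corollary.* Sufficiency is Theorem A. Conversely, an MTR code satisfies the Singleton bound and yields an MDS code of dimension $k\ge2$ and length $R\ge k+2$. By Bush [9], an MDS code with $k\ge q$ has length at most $k+1$, so $k<q$. By Ball [8], a linear MDS code over a prime field with $2\le k\le q$ has length at most $q+1$. Hence $k+d-1\le q+1$. ∎

## 4. Proof of Theorem B

Necessity is the Singleton bound, so we prove existence. Here $d=3$ and $m\ge n=a+2$. Fix $\theta$ with $E=\mathbb F_q(\theta)$. The elements $\theta_j=\theta^{q^j}$, for $j\in\mathbb Z/m$, are distinct.

The starting point is $p=\prod_{i=1}^a(x-\theta_i)$. For this polynomial $D(p)$ is a Gabidulin code, but $p$ is not separated when $a\ge2$. We deform $p$ along a curve that preserves the minimum rank and separates the roots of its conjugates.

### 4.1 A criterion for minimum rank three

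The norm argument in the next lemma is the one behind the Lunardon–Polverino scattered polynomials [14] and Sheekey's twisted Gabidulin codes [15].

**Lemma 3.** *Let $p\in E[x]$ be monic of degree $a$, let $u=(x-\theta)p$, and let $\delta\in\mathbb F_q$. Suppose that*

1. *$p$ divides $u^\sigma+\delta u^{\sigma^{-1}}$;*
2. *$\delta^m\ne1$;*
3. *the $n$ coefficients of $u$ are linearly independent over $\mathbb F_q$.*

*Then every nonzero element of $D(p)$ has rank at least $3$.*

*Proof.* Suppose $0\ne y\in D(p)$ has rank at most $2$. Write $y=\eta_1s_1+\eta_2s_2$, where $s_1,s_2\in\mathbb F_q^n$ are independent and $0\ne(\eta_1,\eta_2)\in E^2$.

By hypothesis 3, the elements $\xi_i=\langle s_i,u\rangle$ are independent over $\mathbb F_q$. Hence

$$\mu=\xi_1\sigma(\xi_2)-\xi_2\sigma(\xi_1)\ne0.$$

Both $u$ and $u^\sigma+\delta u^{\sigma^{-1}}$ are multiples of $p$ of degree at most $a+1$, so both pair to zero with $y$. With $L=\sigma+\delta\sigma^{-1}$, this says

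$$\eta_1\xi_1+\eta_2\xi_2=0,\qquad \eta_1L(\xi_1)+\eta_2L(\xi_2)=0.$$

Therefore

$$0=\xi_1L(\xi_2)-\xi_2L(\xi_1)=\mu-\delta\,\sigma^{-1}(\mu).$$

Taking norms from $E$ to $\mathbb F_q$ gives $\delta^m=1$, contrary to hypothesis 2. ∎

By Lemma 1, Proposition 2 and Lemma 3, Theorem B follows from the next proposition.

**Proposition 4.** *If $q$ is sufficiently large in terms of $n$ and $m$, then there is a pair $(p,\delta)$ that satisfies the hypotheses of Lemma 3 and has $p$ separated.*

### 4.2 Proof of Proposition 4

Let $\Omega$ be an algebraic closure of $E$. Indices $j$ are read modulo $m$.

**Step 1: the parameter space.** Choose a basis $\beta_1,\dots,\beta_m$ of $E$ over $\mathbb F_q$. Consider the affine space $\mathbb A^{am+1}$ with coordinates $\delta$ and $X_{is}$, where $0\le i<a$ and $1\le s\le m$. Put

$$p_j=x^a+\sum_{i=0}^{a-1}\Big(\sum_{s=1}^m\beta_s^{q^j}X_{is}\Big)x^i,\qquad u_j=(x-\theta_j)p_j .$$

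The Moore matrix $(\beta_s^{q^j})$ is invertible. So $\delta$ and the $am$ non-leading coefficients of the $p_j$ form a linear coordinate system over $\Omega$.

The $\mathbb F_q$-points correspond to the pairs $(p,\delta)$ with $p\in E[x]$ monic of degree $a$ and $\delta\in\mathbb F_q$. At such a point, $p_j=p^{\sigma^j}$ and $u_j=u^{\sigma^j}$.

Let $r_j$ be the remainder of $u_{j+1}+\delta u_{j-1}$ on division by $p_j$. Let $X$ be the closed subscheme of $\mathbb A^{am+1}_\Omega$ defined by the $am$ coefficients of the $r_j$. These equations have degree at most $3$.

Applying Frobenius to their coefficients sends $r_j$ to $r_{j+1}$, so $X$ is Frobenius-stable. Every $\mathbb F_q$-point of $X$ satisfies hypothesis 1 of Lemma 3.

Let $P$ be the $\mathbb F_q$-point with $\delta=0$ and $p=\prod_{i=1}^a(x-\theta_i)$. At $P$ we have

$$p_j=\prod_{i=1}^a(x-\theta_{j+i}),\qquad u_j=\prod_{i=0}^a(x-\theta_{j+i}). \tag{4}$$

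Thus $p_j$ divides $u_{j+1}$ at $P$, and so $P\in X$.

**Step 2: $X$ is a smooth curve near $P$.** Let $\mathcal O$ be the completed local ring of $\mathbb A^{am+1}_\Omega$ at $P$. The roots in (4) are simple, so Hensel's lemma gives factorizations

$$p_j=\prod_{i=1}^a(x-t_{j,i}),\qquad t_{j,i}\in\mathcal O,\qquad t_{j,i}(P)=\theta_{j+i}.$$

The map from roots to coefficients has invertible Jacobian at distinct roots. Hence $\delta$ and the elements $t_{j,i}-\theta_{j+i}$ form a regular system of parameters of $\mathcal O$.

Put $t_{j,0}=\theta_j$, so that $u_j=\prod_{h=0}^a(x-t_{j,h})$. Define

$$e_{j,i}=t_{j,i}-t_{j+1,i-1}\qquad(1\le i\le a).$$

Telescoping gives

$$t_{j,i}-t_{j+\ell,i-\ell}=\sum_{h=0}^{\ell-1}e_{j+h,i-h}\qquad(1\le\ell\le i). \tag{5}$$

The $e_{j,i}$ vanish at $P$. The case $\ell=i$ of (5) then shows that $\delta$ and the $e_{j,i}$ also form a regular system of parameters.

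For each $j$, the Vandermonde matrix of $t_{j,1},\dots,t_{j,a}$ is invertible over $\mathcal O$. So the ideal $I$ of $X$ in $\mathcal O$ is generated by the elements

$$r_j(t_{j,i})=\prod_{h=0}^a(t_{j,i}-t_{j+1,h})+\delta\prod_{h=0}^a(t_{j,i}-t_{j-1,h})\qquad(1\le i\le a).$$

We determine which factors are not units.

* A factor of the first product vanishes at $P$ exactly when $h+1\equiv i\pmod m$. Since $|h+1-i|\le a<m$, this means $h=i-1$. That factor is $e_{j,i}$.
* A factor of the second product vanishes at $P$ exactly when $h-1\equiv i\pmod m$. Since $|h-1-i|\le a+1<m$, this means $h=i+1$. For $i<a$ that factor is $-e_{j-1,i+1}$. For $i=a$ there is no such factor.

Consequently there are units $\varepsilon_{j,i}\in\mathcal O$ such that $I$ is generated by

$$e_{j,i}-\delta\,\varepsilon_{j,i}\,e_{j-1,i+1}\quad(i<a),\qquad\qquad e_{j,a}-\delta\,\varepsilon_{j,a}. \tag{6}$$

Together with $\delta$, these $am$ elements form a regular system of parameters. Hence $\mathcal O/I\cong\Omega[[\delta]]$.

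It follows that exactly one irreducible component $Y$ of $X$ passes through $P$. It is a curve, and its completed local ring at $P$ is $\mathcal O/I$. Frobenius fixes $P$ and permutes the components of $X$, so it fixes $Y$. Thus $Y$ is an absolutely irreducible curve defined over $\mathbb F_q$. By Bézout's inequality [17], $\deg Y\le3^{am}$.

**Step 3: the roots separate along $Y$.** We work in $\mathcal O/I=\Omega[[\delta]]$. Descending induction on $i$, using (6), gives

$$\operatorname{ord}_\delta e_{j,i}=a+1-i. \tag{7}$$

Let $j\ne j'$ in $\mathbb Z/m$, and let $1\le i,i'\le a$. We claim that $t_{j,i}\ne t_{j',i'}$.

If $j+i\not\equiv j'+i'\pmod m$, their constant terms differ. Otherwise $i\ne i'$, and by symmetry we may assume that $\ell=i-i'>0$. Then $j'=j+\ell$. By (5) and (7), the difference $t_{j,i}-t_{j',i'}$ is a sum of series of pairwise distinct finite orders, so it is nonzero. This proves the claim.

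Hence each resultant $\operatorname{Res}(p_j,p_{j'})$ with $j\ne j'$ is nonzero in $\mathcal O/I$.

**Step 4: independence of the coefficients.** Let $M$ be the determinant of the $n\times n$ matrix whose rows are the coefficient vectors of the polynomials $u_0,\dots,u_{n-1}$.

At $P$, formula (4) and $m\ge a+2$ give $u_j(\theta_{j+a+1})\ne0$. They also give $u_{j'}(\theta_{j+a+1})=0$ for $0\le j<j'\le a+1=n-1$. The evaluation matrix is therefore triangular with nonzero diagonal. So $u_0,\dots,u_{n-1}$ are independent at $P$, and $M(P)\ne0$.

At an $\mathbb F_q$-point, an $\mathbb F_q$-linear relation among the coefficients of $u$ also holds for every conjugate $u_j$, and so forces $M=0$. Thus $M\ne0$ implies hypothesis 3 of Lemma 3.

**Step 5: a rational point.** Put

$$G=(\delta^m-1)\,M\prod_{j\ne j'}\operatorname{Res}(p_j,p_{j'}).$$

The degree of $G$ is bounded in terms of $n$ and $m$. By Steps 3 and 4, $G$ is nonzero in the domain $\mathcal O/I$, so it does not vanish identically on $Y$. It therefore has at most $3^{am}\deg G$ zeros on $Y$.

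The Lang–Weil theorem [16] says that an absolutely irreducible affine curve defined over $\mathbb F_q$ has at least $q-c\sqrt q$ rational points, where $c$ depends only on its degree and the ambient dimension. For $Y$, both are bounded in terms of $n$ and $m$.

So for all sufficiently large $q$ there is a point of $Y(\mathbb F_q)$ with $G\ne0$. The corresponding pair $(p,\delta)$ satisfies all three hypotheses of Lemma 3, and $p$ is separated. This proves Proposition 4 and Theorem B. ∎

## 5. Proof of Theorem C

Choose $R$ distinct points $\alpha\in F\cup\{\infty\}$, and let $V\in F^{n\times R}$ have the columns $v(\alpha)$ defined in Section 2. Any set of at most $n$ of these columns is independent.

Let $C$ be an $[R,k,d]$ MDS code, and let $c\in C$ have Hamming weight $w\ge d$. Then $V\operatorname{diag}(c)$ has rank $\rho=\min\{n,w\}$. Let $S_c$ be its column space. The map

$$W\longmapsto V\operatorname{diag}(c)W^\top \tag{8}$$

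is a linear surjection from $F^{m\times R}$ onto the space of $n\times m$ matrices whose columns lie in $S_c$.

Call $W$ *bad for $c$* if its image under (8) has rank less than $d$. If $W$ is bad for no nonzero $c\in C$, then $\phi_{V,W}$ is injective on $C$, and $\phi_{V,W}(C)$ is MTR by Lemma 1.

**Part 1.** Choose $W$ uniformly at random. The $m$ columns of its image under (8) are independent and uniform in $S_c$.

Since $q\ge5$, we have $\prod_{i\ge1}(1-q^{-i})\ge1-\frac1{q-1}\ge\frac34$. So $S_c$ has at most $\frac43q^{(d-1)(\rho-d+1)}$ subspaces of dimension $d-1$. Each of them contains all $m$ columns with probability $q^{-m(\rho-d+1)}$. Therefore

$$\Pr[W\text{ is bad for }c]\le\tfrac43\,q^{-b(\rho-d+1)}. \tag{9}$$

We sum $q^{-b(\rho-d+1)}$ over the one-dimensional subspaces of $C$.

The subspaces of weight $w\ge n$ have $\rho-d+1=a$. Since $k\le ab$, they contribute at most

$$\frac{q^k-1}{q-1}\,q^{-ab}<\frac1{q-1}\le\frac14 .$$

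Weights $d\le w<n$ occur only if $d<n$, in which case $b\ge2$. A codeword with a given support of size $w$ is determined by any $w-d+1$ of its nonzero entries. So there are at most $\binom Rwq^{w-d}$ one-dimensional subspaces of weight $w$. They contribute at most

$$T_w=\binom Rw q^{\,w-d-b(w-d+1)}.$$

By hypothesis $T_d\le\frac13$. For $d\le w<R$, using $R-w\le q$ and $b\ge2$, we have

$$\frac{T_{w+1}}{T_w}=\frac{R-w}{w+1}\,q^{1-b}\le\frac13 .$$

These weights therefore contribute at most $\frac12$ in total.

By (9), the probability that $W$ is bad for some nonzero codeword is less than $\frac43\big(\frac14+\frac12\big)=1$. This proves Part 1.

**Part 2.** If $d=2$, Theorem A applies, since $\lceil k/m\rceil\le a<m$. If $d\ge3$ and $q\le4$, then $k\le3\le m$, and Theorem A applies again.

In the remaining case, $d\ge3$, $q\ge5$, $b\ge d$ and $R\le q+1$. Then

$$3\binom Rd\le\frac3{d!}\,(q+1)q(q-1)\,q^{d-3}<q^d\le q^b .$$

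So Part 1 applies to the MDS code constructed in the proof of Proposition 2.

**Part 3.** We use the standard fact that the $\rho\times m$ matrices of rank less than $d$ form a closed cone of codimension $(\rho-d+1)b$ [18, Proposition 12.2].

Let $F$ be infinite, and let $C$ be a Reed–Solomon code over $F$. It remains MDS over the algebraic closure $\overline F$. The points of weight $w$ in $\mathbb P(C\otimes\overline F)$ form a set of dimension at most $w-d\le k-1$. For each such point, the bad matrices $W$ have codimension $(\rho-d+1)b$, by (8).

If $w<n$, then $w-d<(w-d+1)b$. If $w\ge n$, then $k-1<ab$. So for every $w$, the set of pairs $([c],W)$ with $c$ of weight $w$ and $W$ bad for $c$ has dimension less than $mR$.

All bad matrices therefore lie in a proper closed subset of $\overline F^{\,m\times R}$. Since $F$ is infinite, some $W\in F^{m\times R}$ lies outside it.

Finally, let $F$ be algebraically closed. A linear space of dimension greater than $ab$ contains a nonzero point of the cone of $n\times m$ matrices of rank less than $d$, because that cone has codimension $ab$. Thus $k\le ab$ is necessary. ∎

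## 6. What remains open

For large $q$, Theorems A, B and C decide the existence of $[n\times m,k,d]$ MTR codes unless all of the following hold:

$$4\le d\le n-1,\qquad m\le(d-1)\lceil k/m\rceil,\qquad (n-d+1)(m-d+1)<k\le m(n-d+1).$$

These conditions force $m\le(d-1)(n-d+1)\le n^2/4$. So for each $n$, only finitely many triples $(m,k,d)$ are left undecided, and there are none for $n\le4$. I do not know whether MTR codes exist in all of the remaining cases. The field sizes in Theorem B and in Part 1 of Theorem C are not claimed to be optimal. For $d=2$, the construction of [2] allows smaller fields than Theorem A when $k>m$.
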